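\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{$G$-structures on stably parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cadek and Crabb asked whether their classification of $G$-structures on
spheres remains true for the stably trivial, non-trivial $n$-plane bundle over
a stably parallelizable manifold of odd dimension $n$. We show that it does
not, and we find the exact conditions for unitary structures, special unitary
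structures and plane fields. The complex James numbers are replaced by the
Hurwitz--Radon numbers. We also prove a vector field theorem for all connected
structure groups: the zero weight has multiplicity at most $2\nu_2(n+1)+1$.
With at most finitely many exceptions, no proper irreducible simple subgroup of
$SO(n)$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau$ denote the tangent bundle of the sphere, with its principal bundle
\begin{equation}\label{pf}
SO(n)\to SO(n+1)\to S^n .
\end{equation}
Given a compact Lie group $G$ and a homomorphism $\rho:G\to O(n)$, an $n$-plane
bundle \emph{reduces to} $(G,\rho)$ if it is associated by $\rho$ with a
principal $G$-bundle.

The reductions of $\tau$ to the standard subgroups $SO(k)$ and $SU(k)$ are
governed by the Hurwitz--Radon and the James numbers \cite{Ad}, \cite{AW}.
Leonard \cite{Le} studied reductions to maximal subgroups and left open the case
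of irreducible simple ones. \v Cadek and Crabb \cite{CC} classified the
reductions through homomorphisms from $SO(k)$, $SU(k)$ and $Sp(k)$, and showed
that for $n\ge 8$ no proper one is irreducible. Their result has been applied
to Banach's isometric problem \cite{BHJM} and to frame flows \cite{CLMS}.
Reductions through adjoint representations were treated recently by
Mart\'\i nez-Sandoval \cite{MS}.

For vector fields the sphere is no different from any other \emph{$\pi$-manifold},
that is, closed stably parallelizable manifold. Thomas \cite{Th} and Bredon and
Kosinski \cite{BK} proved that a connected $\pi$-manifold is parallelizable or
has the same span as $S^n$. In \cite[Remark 2.4 and Section 6]{CC} it is asked
whether the classification of $G$-structures extends in the same way. This is
shown there under an extra hypothesis, namely that the reduction can be chosen
stably trivial as a $G$-bundle. The main tool on spheres is that the clutching
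map factors through $G$ itself, whose dimension is usually small. Nothing of the
kind is available on a general $\pi$-manifold.

We show that the answer is negative, already for the standard inclusions of
$SU(k)$ and $Sp(k)$. We determine exactly which of the groups $U(k)$, $SU(k)$
and $SO(k)\times SO(n-k)$ occur. On the other hand, the exclusion of
irreducible simple groups survives in all large dimensions, and it holds for
the spin and exceptional groups as well. This comes from an obstruction that
applies to every connected group and every representation.

Section 2 states the results. Section 3 gives two constructions of manifolds
and sets up the obstruction in $K$-theory. The proofs are in Section 4. They use
an estimate for weight multiplicities, proved in Section 5. The appendix deals
with groups of rank one and gives the symplectic example.

\section{Main results}

Throughout, $n=2m-1\ge5$ and $n\ne7$. (In dimensions $1$, $3$ and $7$ every
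$\pi$-manifold is parallelizable.) We call $(G,\rho)$ \emph{admissible} if the
tangent bundle of some connected, non-parallelizable $\pi$-manifold of dimension
$n$ reduces to $(G,\rho)$. By Proposition \ref{crit} it is equivalent to ask,
as in \cite{CC}, that the stably trivial non-trivial $n$-plane bundle over some
connected $\pi$-manifold should reduce.

Write $\nu_2$ for the $2$-adic valuation. The Hurwitz--Radon number $a(r)$ is
$2^e$, where $e$ counts the integers $0<i<r$ congruent to $0$, $1$, $2$ or $4$
modulo $8$.

\begin{thm}\label{main}
Let $G$ be one of the following subgroups of $O(n)$, with its standard
inclusion.
\begin{enumerate}
\item[(A)] $SO(k)$ is admissible if and only if $a(n+1-k)$ divides $n+1$.
\item[(B)] $U(k)$, $k<m$, is admissible if and only if $a(n+1-2k)$ divides
$n+1$.
\item[(C)] $SU(k)$, $k<m$, is admissible if and only if $a(n+1-2k)$ divides
$n+1$ and, in addition, $k\ge m-2$ or $m\equiv0\bmod 8$.
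\item[(D)] $SO(k)\times SO(n-k)$, $0<k<n$, is admissible if and only if
$n\equiv3\bmod4$ or $k\equiv0,1\bmod 4$.
\item[(E)] $O(1)^k\times O(n-k)$ is admissible whenever $3k\le2n+2$. In
particular $O(n_1)\times O(n_2)\times O(n_3)$ is admissible for all
$n_1+n_2+n_3=n$.
\end{enumerate}
\end{thm}

Part (A) is the theorem of Adams, Thomas, Bredon and Kosinski, included for
comparison. The obstruction in (D) is Atiyah's vanishing theorem for the
Kervaire semicharacteristic \cite{At}; we reprove the case we need.

On the sphere, $\tau$ reduces to $U(m-r)$ or $SU(m-r)$ exactly when
$\nu_2(m)\ge i+\nu_2(i)$ for all $0<i<r$; see \cite[Theorem 2.1(B)]{CC}. So for
every $n\equiv31\bmod64$ the group $SU(m-5)$ is admissible but does not occur on
$S^n$. Also, a field of $k$-planes on $S^n$ with $2k<n$ gives $k$ independent
vector fields \cite[\S27]{St}. By (E), in every dimension $n\equiv1\bmod4$ there
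is a $\pi$-manifold of span $1$ with $\lfloor(2n+2)/3\rfloor$ independent line
fields.

For connected groups we have the following general restriction.

\begin{thm}\label{zero}
Let $(G,\rho)$ be admissible, with $G$ connected. Let $z$ be the dimension of
the subspace of $\R^n$ fixed by a maximal torus of $G$. Then $2^{(z+1)/2}$
divides $3^m-1$. That is,
$$
z=1\ \text{ if }n\equiv1\bmod4,\qquad
z\le2\nu_2(n+1)+1\ \text{ if }n\equiv3\bmod4 .
$$
\end{thm}

So zero weights obstruct almost exactly as vector fields do, although $G$ need
not fix any vector. The standard subgroups in (A) attain the bound when
$n\equiv1\bmod4$ or $\nu_2(n+1)\equiv0,3\bmod4$, and come within $2$ of it
otherwise. Together with a separate argument in rank one, the theorem gives the
following answer to Leonard's problem for $\pi$-manifolds.

\begin{cor}\label{cor}
There is a constant $n_0$ with the following property. Let $G$ be a compact
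connected simple Lie group and let $\rho:G\to SO(n)$ be irreducible and not
surjective. If $n\equiv1\bmod4$ or $n\ge n_0$, then $(G,\rho)$ is not
admissible.
\end{cor}

\begin{remark}
We do not obtain a list of all admissible pairs. The group $Sp(2)$ is admissible
for $n=15$ although it does not occur on $S^{15}$ (Proposition \ref{sp}), but
we have not found the exact condition for $Sp(k)$. We also leave open the
finitely many simple irreducible cases with $n\equiv3\bmod4$ and $n<n_0$, and in
general those reducible representations and tensor products that satisfy the
bound of Theorem \ref{zero}.
\end{remark}

\section{Auxiliary results}

Let $M$ be a connected $\pi$-manifold of dimension $n$. We use two facts from
\cite{Th} and \cite{BK}.
\begin{enumerate}
\item[(F1)] Every stably trivial $n$-plane bundle over $M$ is $f^*\tau$ for some
$f:M\to S^n$, and $f^*\tau$ depends only on the parity of $\deg f$. It is
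trivial for even degree and has the same span as $S^n$ for odd degree.
\item[(F2)] $M$ is parallelizable if and only if
$\sum_{i<m}\dim H_i(M;\Z/2)$ is even.
\end{enumerate}

\begin{prop}\label{crit}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $(G,\rho)$ is admissible.
\item[(ii)] There are a connected $\pi$-manifold $M$ and a map $f:M\to S^n$ of
odd degree such that $f^*\tau$ reduces to $(G,\rho)$.
\item[(iii)] The same holds for some closed oriented $n$-manifold $M$ whose
tangent bundle is stably fibre homotopy trivial at the prime $2$.
\end{enumerate}
\end{prop}

\begin{proof}
By (F1), (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii). At the prime $2$ the Thom spectrum of the stable normal bundle is
the suspension spectrum of $M_+$. So an odd multiple of $[M]$ is stably
spherical. By the Pontryagin--Thom construction it is the image of the
fundamental class of a framed manifold $M'$. Some component of $M'$ maps to
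$S^n$ with odd degree, which gives (ii).

Assume (ii). If $M$ is not parallelizable, then $TM\cong f^*\tau$ by (F1).
Otherwise $M\#(S^2\times S^{n-2})$ is not parallelizable, by (F2), and it maps
to $M$ with degree one. We use it in place of $M$.
\end{proof}

In the next two propositions $M$ is the boundary of a neighbourhood of the locus
where a bundle map drops rank. This local model is familiar from the singularity
approach to vector fields \cite{Ko}. We omit pull-backs from the notation.

\begin{prop}\label{real}
Let $Z$ be a closed manifold of dimension $k\le n$. Let $H$, $F$ and $N$ be real
vector bundles over $Z$ of ranks $1$, $k$ and $n+1-k$. Suppose that $TZ\oplus N$
is stably trivial, that $F$ is stably isomorphic to $TZ\oplus nH$, and that
$w_k(F)[Z]\ne0$. Then the sphere bundle $S(N)$ is a $\pi$-manifold, and it has a
map $f$ of odd degree to $S^n$ such that $f^*\tau$ contains $H\otimes F$.
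\end{prop}

\begin{proof}
The disc bundle $W=D(N)$ is stably parallelizable, hence so is its boundary.
For dimensional reasons $F\oplus H\cong F'\oplus\R$ for some $F'$. Then
$F'\oplus N$ is stably isomorphic to $(n+1)H$. So $E=H\otimes(F'\oplus N)$ is
stably trivial of rank $n+1>k$, and therefore trivial. At a point $w\in W$ define
$$
\phi_w:(H\otimes F)\oplus\R\cong(H\otimes F')\oplus H\to E,\qquad
(x,y)\mapsto(x,\,y\otimes w).
$$
This map is injective for $w\neq0$. Let $(s',s'')$ be the nowhere zero section of
$(H\otimes F')\oplus H$ given by $1\in\R$, and put $s=\phi(s',s'')$. Over
$\partial W$ the map $f=s/|s|$ satisfies $f^*\tau\cong E/\R s\supset H\otimes F$.

To compute its degree, perturb $s'$ to be transverse to zero. The zeros of $s$
are then the zeros of $s'$ on $Z\subset W$, and they are transverse. Since
$w(H\otimes F')=w(H\otimes F)/w(H)$, their number modulo $2$ is the value on
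$[Z]$ of
$$
w_k(H\otimes F')=\sum_iw_i(H\otimes F)\,w_1(H)^{k-i}=w_k(F).\qedhere
$$
\end{proof}

\begin{prop}\label{complex}
Let $r\le m$ and $2r-2\le m$. Let $H\subset\C^r$ be the tautological line bundle
over $\C P^{r-1}$, and let $E$ be a complex bundle of rank $m$ over $\C P^{r-1}$.
Suppose that $E$ is trivial as a real bundle and that $H^*\otimes E$ is stably
fibre homotopy trivial at $2$. Then $U(m-r)$ is admissible. If also $c_1(E)=0$,
then $SU(m-r)$ is admissible.
\end{prop}

\begin{proof}
Put $Q=H^\perp$. Since $m-r+1\ge r-1$, we can write $E\cong Q\oplus E'$. Let $W$
be the disc bundle of $\operatorname{Hom}(H,E')$. Then
$$
TW\cong\operatorname{Hom}(H,Q)\oplus\operatorname{Hom}(H,E')\cong H^*\otimes E,
$$
so $M=\partial W$ is as in Proposition \ref{crit}(iii). For $w\in W$ let
$\phi_w=1\oplus w:\C^r=Q\oplus H\to Q\oplus E'$. Over $M$ this is injective. Its
cokernel $\xi$ has rank $m-r$, and $c_1(\xi)=c_1(E)$.

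Let $e_1$ be the first basis vector. The section $s=\phi(e_1)$ has a single zero,
at $[e_1]\in\C P^{r-1}$, and it is transverse. In a real trivialization of $E$
the map $f=s/|s|:M\to S^n$ therefore has degree $\pm1$, and
$f^*\tau\cong\xi\oplus\R^{2r-1}$.
\end{proof}

We turn to obstructions. Let $G$ be connected and let the tangent bundle of a
connected non-parallelizable $\pi$-manifold $M$ reduce to $(G,\rho)$. Replace
$G$ by the identity component of the inverse image of $\rho(G)$ in $Spin(n)$.
The reduction lifts to this group. Indeed, if the inverse image is connected we
use any spin structure on $M$, and otherwise its identity component maps
isomorphically onto $\rho(G)$. We obtain a map $\xi:M\to BG$ and a spin
structure on $M$.

This spin structure is induced by a trivialization of $TM\oplus\R$, because a
trivialization can be changed by any map $M\to\R P^n\to SO(n+1)$. Hence
$M\to BG\to BSpin(n)$ factors through the fibre $S^n$ of
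$BSpin(n)\to BSpin(2m)$. The resulting map $f:M\to S^n$ has odd degree by (F1).
On mapping cones we get
$$
C=BG\cup_\xi CM\longrightarrow C_0=BSpin(n)\cup e^{2m}
\longrightarrow BSpin(2m).
$$
Choose a stable map $S^n\to M$ of degree one. Let $C'=BG\cup e^{2m}$ be the
stable cofibre of its composite with $\xi$. There is a stable map $C'\to C$.

We use complex $K$-groups tensored with $\Z_{(2)}$, so that $\psi^k$ acts stably
for odd $k$. For $x\in R(Spin(2m))$ write $[x]$ for its class in $K(C)$ and for
the image of this class in $K(C')$. Let $\Delta^\pm$ be the half-spin
representations, let $\Delta=\Delta^++\Delta^-$, and let $\Delta_G$ be the common
restriction of $\Delta^\pm$ to $G$. In the usual coordinates on the maximal torus
put $\theta=\prod_{i=1}^m(e^{t_i}-1+e^{-t_i})$. Then
\begin{equation}\label{theta}
\dim\theta=1,\qquad\psi^3\Delta=\theta\Delta .
\end{equation}

\begin{prop}\label{K}
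\begin{enumerate}
\item[(i)] The group $K(BG)$ is torsion free, and there is an exact sequence
$0\to\Z_{(2)}\kappa\to K(C')\to K(BG)\to0$ with $\psi^k\kappa=k^m\kappa$.
\item[(ii)] In $K(C')$ we have $[\Delta^+]-[\Delta^-]=d\kappa$ with $d$ odd.
\item[(iii)] For $x\in R(Spin(2m))$ of dimension $0$ and $u\in R(G)$ there is a
class $[x]\cdot u\in K(C)$, additive in $u$, such that
$[xy]=[x]\cdot(y|_G)$ for all $y\in R(Spin(2m))$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite{AH}, $K^1(BG)=0$ and $K(BG)$ embeds in a power series ring. This gives
(i). On $C_0$ the class $\Delta^+-\Delta^-$ comes from $S^{2m}$, since it
vanishes on $BSpin(n)$. Its Chern character begins with the Euler class, up to
sign, so it comes from a generator. This gives (ii) with $d=\pm\deg f$. For
(iii), use the $K(BG)$-module structure of $\widetilde K(C)=K(BG,M)$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]\ \par
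\noindent{\bf A.} This follows from (F1) and \cite{Ad}.

\medskip\noindent{\bf B.}
Put $r=m-k$. The condition is necessary by (A), since $U(k)\subset SO(2k)$.
Suppose that $a(2r)$ divides $2m$. As $m\ne4$, this implies $m\ge2r-2$. By the
Hurwitz--Radon theorem there are real $2m\times2m$ matrices $A_u$, depending
$\R$-linearly on $u\in\C^r$, with $A_u^TA_u=|u|^2$. For a unit vector $u$,
$$
J_u=A_u^{-1}A_{iu}\quad\text{and}\quad J'_u=A_{iu}A_u^{-1}
$$
are complex structures on $\R^{2m}$. Since $A_{e^{it}u}=A_ue^{tJ_u}$, they depend
only on $[u]\in\C P^{r-1}$. They define complex bundles $E_0=(\R^{2m},J)$ and
$E=(\R^{2m},J')$, both trivial as real bundles. The identities
$A_{iu}=A_uJ_u=J'_uA_u$ show that $u\otimes v\mapsto A_uv$ is an isomorphism
$H\otimes E_0\to E$. So $H^*\otimes E$ is trivial as a real bundle, and
Proposition \ref{complex} applies.

\medskip\noindent{\bf C1.}
We prove sufficiency. For $r=1$ use $S^n=SU(m)/SU(m-1)$. For $r=2$ the integer
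$m$ is even, and we use $S^n=Sp(m/2)/Sp(m/2-1)$.

Now let $r\ge3$ and $8\mid m$. Take $E$ as in {\bf B} and put $h=c_1(H^*)$. The
first Pontryagin classes of $E$ and $H^*\otimes E$ vanish. Their difference is
$2c_1(E)h+mh^2$, so $c_1(E)=-\frac m2h$. Let $E_1$ be a complex bundle of rank
$m$ in the class
$$
E+\tfrac m8\,(H^{-2}-H^2)\in K(\C P^{r-1}).
$$
Then $c_1(E_1)=0$, and $E_1$ is trivial as a real bundle. The underlying real
bundle of $H^*\otimes E_1$ is stably $\frac m8(H^3-H)$. This is fibre homotopy
trivial at $2$, because cubing is a fibre map $S(H)\to S(H^3)$ of degree $3$.
Apply Proposition \ref{complex} to $E_1$.

\medskip\noindent{\bf C2.}
We prove necessity. If $r\ge3$, then (A) gives $4\mid m$. So we must show that
$SU(m-3)$ is not admissible when $m\equiv4\bmod8$. Here $n\equiv7\bmod16$ and
$n\ge23$. We localize at $2$ and use cohomology modulo $2$. Consider the maps
$$
X=SO/SU(m-3)\longrightarrow Y=SO/U(m-2)\longrightarrow B=SO/SO(n-3).
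$$
We recall their cohomology; see \cite[Chapter III]{MT}. The ring $H^*(SO)$ has a
simple system of generators $x_i$, $i\ge1$, with $\Sq^jx_i=\binom ijx_{i+j}$. It
maps onto the cohomology of each of the three subgroups, so $H^*(X)$, $H^*(Y)$
and $H^*(B)$ are subrings of it. The $x_i$ with $i$ even come from $SO/U$, and
those with $i\ge n-3$ come from $B$. By counting dimensions, together they form
a simple system of generators for $H^*(Y)$. In particular
\begin{equation}\label{HnY}
H^n(Y)\ \text{ is spanned by }\ x_n\ \text{ and }\ x_2x_{n-2}.
\end{equation}
The ring $H^*(X)$ also contains $x_1$, and there
\begin{equation}\label{hit}
x_2x_{n-2}=\Sq^1(x_1x_{n-2})+\Sq^8(x_1x_{n-9}).
\end{equation}

Suppose that $SU(m-3)$ is admissible. The map $f$ of Proposition \ref{crit}(ii)
lifts to $SO(n+1)/SU(m-3)$, and this gives $\alpha\in\pi_n^s(X)$ with
$x_n(\alpha)=1$. Let $\beta\in\pi_n(Y)$ be the map
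$S^n=Sp(m/2)/Sp(m/2-1)\to Y$. Then $x_n(\beta)=1$ too. The class $x_2x_{n-2}$
vanishes on $\alpha$ by \eqref{hit}, and on $\beta$ because it is a product.

We compare the images of $\alpha$ and $\beta$ in $\pi_n(B)=\pi_n^s(B)$, using the
exact sequence
$$
\pi_n(S^{n-3})=(\Z/8)\nu\longrightarrow\pi_n(B)
\longrightarrow\pi_n(SO/SO(n-2)).
$$
By James periodicity the last group is $\pi_3^s(\R P^\infty)=\Z/8$. It is
generated by $\alpha$, since $x_n(\alpha)=1$. So
$$
\beta=c\alpha+b\nu\quad\text{in }\pi_n(B)
$$
for some integers $b$ and $c$, with $c$ odd.

Let $\partial:\pi_n(B)\to\pi_{n-1}(S^{n-4})$ be the boundary map of the fibration
$SO/SO(n-4)\to B$. Then $\partial\alpha=0$, because $\alpha$ lifts and we are in
the stable range. Also $\partial\nu=2\nu$, because $n-3$ is even. Finally,
$\partial\beta$ is the obstruction to a section of $Sp(l)/Sp(l-2)\to S^{4l-1}$
for $l=m/2$. This obstruction is $l$ times a generator \cite{Ja}. As
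$l\equiv2\bmod4$, the integer $b$ is odd.

Put $\gamma=\beta-c\alpha\in\pi_n^s(Y)$, and consider the map of stable cofibres
$$
Y'=Y\cup_\gamma e^{n+1}\longrightarrow B'=B\cup_{b\nu}e^{n+1}.
$$
The class $\omega=\Sq^4x_{n-3}+\Sq^2x_{n-1}\in H^{n+1}(B')$ vanishes on $B$ and
is non-zero on $S^{n-3}\cup_{b\nu}e^{n+1}$. So it is the class of the new cell.
By \eqref{HnY}, $\gamma$ induces zero in cohomology. Hence $\omega\ne0$ in
$H^{n+1}(Y')$.

On the other hand, $H^i(Y')=H^i(Y)$ for $i\le n$. So the Adem relations give, in
$H^{n+1}(Y')$,
\begin{align*}
\omega&=(\Sq^4\Sq^6+\Sq^2\Sq^8)x_{n-9}=(\Sq^8\Sq^2+\Sq^9\Sq^1)x_{n-9}
=\Sq^8x_{n-7}\\
&=\Sq^8\Sq^8x_{n-15}
=(\Sq^{15}\Sq^1+\Sq^{14}\Sq^2+\Sq^{12}\Sq^4)x_{n-15}=0,
\end{align*}
since $n-9\equiv14$ and $n-15\equiv8\bmod16$. This is a contradiction.

\medskip\noindent{\bf D.}
The condition is symmetric in $k$ and $n-k$. Suppose that it holds and that
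$k=4j+i<n/2$ with $0\le i\le3$. Take $Z=\C P^{2j}\times\R P^i$, with the Hopf
bundle $H$ of the second factor. Bundles $F$ and $N$ in the stable classes
required by Proposition \ref{real} exist for dimensional reasons. We have
$$
w_k(F)[Z]=(2j+1)\binom{n+i+1}{i},\qquad
w_1(H\otimes F)=(i+1+n+k)\,w_1(H)=0 .
$$
The binomial coefficient is odd if $i\le1$ or $n\equiv3\bmod4$. So $f^*\tau$ has
an orientable subbundle of rank $k$, as required.

If the condition fails, we may assume that $m$ is odd and $k\equiv2\bmod4$. The
half-spin representations of $Spin(k)$ are then conjugate to each other, so
$\Delta_G=u+\psi^{-1}u$ for some $u\in R(G)$. Likewise
$\psi^{-1}\Delta^+=\Delta^-$. Suppose that $G$ is admissible, and lift $u$ to
$y\in K(C')$. Then $[\Delta^+]=y+\psi^{-1}y+c\kappa$ for some $c$. Applying
$\psi^{-1}$ gives $[\Delta^-]=y+\psi^{-1}y-c\kappa$. So $d=2c$, contrary to
Proposition \ref{K}(ii).

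\medskip\noindent{\bf E.}
We may assume that $k\ge2$. Let $\Sigma$ be the real blow-up of the torus
$(\R/\Z)^2$ at $(0,\frac12)$, with projections $p,p':\Sigma\to\R/\Z$. Let
$H,H'$ be the pull-backs of the M\"obius bundle by $p,p'$. Let $D$ be the line
bundle of the exceptional curve, and $L$ that of the proper transform of the
circle $p'=p+\frac12$.

Write $h,h',\delta$ for the first Stiefel--Whitney classes of $H,H',D$. Then
$w_1(L)=h+h'+\delta$ and $w(T\Sigma)=1+\delta+\delta^2$. The only non-zero
products of two of $h,h',\delta$ are $hh'=\delta^2$. On a surface,
Stiefel--Whitney classes determine a bundle up to stable isomorphism, which we
write as $\sim$. Hence
\begin{equation}\label{surf}
T\Sigma\oplus H'\sim H\oplus L,\qquad T\Sigma\oplus D\sim0 .
\end{equation}
Put
$$
Z=\{(\sigma_1,\dots,\sigma_{k-1})\in\Sigma^{k-1}:\
p'(\sigma_i)=p(\sigma_{i+1})\text{ for }1\le i\le k-2\}.
$$
At a point of $Z$, two consecutive coordinates cannot both lie on the exceptional
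curve. Off that curve $dp$ and $dp'$ are independent. So the defining equations
are independent, and $Z$ is a $k$-manifold with trivial normal bundle in
$\Sigma^{k-1}$.

Let a subscript $i$ denote pull-back from the $i$-th factor, so that
$H'_i=H_{i+1}$ on $Z$. Adding the relations \eqref{surf}, and using that $2H'$
is trivial, we get
$$
TZ\oplus nH'_{k-1}\sim F:=H_1\oplus L_1\oplus\dots\oplus L_{k-1},\qquad
TZ\oplus D_1\oplus\dots\oplus D_{k-1}\sim0 .
$$
The bundle $F$ has a section whose zeros are the points where
$p(\sigma_1)=\frac14$ and every $\sigma_i$ lies on the proper transform. There is
exactly one such point, and the zero is transverse. So $w_k(F)[Z]\ne0$.

Each $D_i\oplus D_{i+1}$ has a nowhere zero section. So $\bigoplus D_i$ is stably
isomorphic to a bundle of rank $\lfloor k/2\rfloor\le n+1-k$, and $N$ exists. By
Proposition \ref{real}, $f^*\tau$ contains $H'_{k-1}\otimes F$, which is a sum of
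$k$ line bundles. For the last assertion of (E), take $k=n-\max n_i$.
\end{proof}

The next proof ends with the same divisibility as the Adams--Atiyah proof of the
Hopf invariant one theorem \cite{AA}. The divisibility of $\Delta_G$ from which
it starts is well known; see \cite{Pa}.

\begin{proof}[Proof of Theorem \ref{zero}]
Let $0,\pm w_1,\dots,\pm w_{m-1}$ be the weights of $\rho$. Exactly $s=(z-1)/2$
of the $w_i$ vanish. The character of $\Delta_G$ is
$\prod(e^{w_i/2}+e^{-w_i/2})$. Since $R(G)$ is the ring of Weyl invariants in the
representation ring of the torus, $\Delta_G=2^su$ with $u\in R(G)$.

Lift $u$ to $y\in K(C')$. Then $[\Delta^-]=2^sy+c\kappa$ for some $c$. By
Proposition \ref{K}(ii),
$$
[\Delta]=2^{s+1}y+(2c+d)\kappa .
$$
By \eqref{theta} and Proposition \ref{K}(iii),
$$
(\psi^3-1)[\Delta]=[(\theta-1)\Delta]=2^{s+1}\,[\theta-1]\cdot u .
$$
So $(2c+d)(3^m-1)\kappa$ is divisible by $2^{s+1}$ in $K(C')$. As $K(BG)$ is
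torsion free, it is divisible by $2^{s+1}$ in $\Z_{(2)}\kappa$. Since $d$ is odd,
$2^{s+1}$ divides $3^m-1$. Finally, $\nu_2(3^m-1)$ equals $1$ for odd $m$ and
$\nu_2(m)+2$ for even $m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $n$ is odd, the complexification $V$ of $\rho$ is irreducible, self-dual
and has a zero weight. Groups of rank one are excluded by Proposition
\ref{rank1}. For the others we use the following lemma, proved in the next
section.

\begin{lemma}\label{weights}
Consider the non-trivial self-dual irreducible representations $V$ of simple Lie
algebras of rank at least $2$ in which the zero weight has multiplicity
$z\ge1$. Omit the standard representations of $\mathfrak{so}(2l+1)$ and the
$7$-dimensional representation of $\mathfrak g_2$. Then $z\ge2$. For each
constant $A$, only finitely many of these representations satisfy
$z\le A\log\dim V$.
\end{lemma}

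The omitted representations are ruled out by our hypotheses. The corollary now
follows from Theorem \ref{zero}.
\end{proof}

\section{The multiplicity of the zero weight}

Let $V(\lambda)$ be the irreducible representation with highest weight $\lambda$,
and let $m_\lambda(\mu)$ be the multiplicity of the weight $\mu$ in it. Zero is a
weight exactly when $\lambda$ lies in the root lattice, and then
$m_\lambda(0)\ge m_\lambda(\mu)$ for all $\mu$.

Under the Cartan product, $\bigoplus_\lambda V(\lambda)$ is an integral domain.
By Hopf's lemma on complex bilinear maps without zero divisors,
\begin{equation}\label{super}
m_{\lambda+\lambda'}(\mu+\mu')-1\ \ge\ (m_\lambda(\mu)-1)+(m_{\lambda'}(\mu')-1)
\end{equation}
whenever both multiplicities on the right are positive.

\begin{proof}[Proof of Lemma \ref{weights}]
If $z=1$, all weights have multiplicity one. Such representations are listed in
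\cite[Theorem 4.6.3]{Ho}. In rank at least $2$, the non-trivial self-dual ones
with a zero weight are exactly those we have omitted. So $z\ge2$.

Fix the Lie algebra. The self-dual dominant weights in the root lattice form a
monoid with finitely many non-zero generators $\lambda_i$. By the first part
$m_{2\lambda_i}(0)\ge2$. For $\lambda=\sum c_i\lambda_i$, inequality
\eqref{super} gives $z>\sum\lfloor c_i/2\rfloor$. By the Weyl dimension formula,
$\dim V(\lambda)$ is a polynomial in the $c_i$. So each Lie algebra contributes
only finitely many representations.

It remains to treat the classical algebras of large rank $l$. Put
$$
b(k,j)=\binom kj-\binom k{j-1}=\frac{k-2j+1}{k-j+1}\binom kj,
\qquad1\le j\le k/2 .
$$
For large $k$ we have $b(k,j)-1\ge kj/4$. This is clear for $j\le2$, and for
$j\ge3$ it follows from $b(k,j)\ge\frac1k\binom k3$.

For $\mathfrak{su}(k)$, $k=l+1$, the weight $\lambda$ is a sum of weights
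$\omega_j+\omega_{k-j}$ with $j\le k/2$, where the $\omega_j$ are the fundamental
weights. We have
$V(\omega_j+\omega_{k-j})=\operatorname{End}\Lambda^j-\operatorname{End}\Lambda^{j-1}$.
Its zero weight has multiplicity $b(k,j)$, and its dimension is at most $k^{2j}$.
By \eqref{super}, $z/\log\dim V\ge k/(8\log k)$.

In the orthogonal and symplectic cases we may assume, after an outer
automorphism, that $\lambda$ is a partition. It has $|\lambda|\ge2$ boxes, and
$\dim V\le(2l+1)^{|\lambda|}$. Write $\lambda$ as the sum of its columns
$\varpi_i=\varepsilon_1+\dots+\varepsilon_i$. The representation $V(\varpi_i)$
is $\Lambda^i-\Lambda^{i-2}$ in the symplectic case. In the orthogonal case it is
$\Lambda^i$, or a half of $\Lambda^l$ for $\mathfrak{so}(2l)$ and $i=l$. In all
cases, for $j\ge1$,
$$
m_{\varpi_{2j}}(0)\ge b(l,j),\qquad
m_{\varpi_{2j+1}}(\pm\varepsilon_1)\ge b(l-1,j),\qquad
m_{2\varpi_1}(0)\ge l-1 .
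$$
Group the columns of length one in pairs, leaving at most one over, and apply
\eqref{super}. It shows that some weight of $V$ has multiplicity at least
$cl(|\lambda|-1)$, with an absolute constant $c>0$. The same bound then holds for
$z$. So in each family $z/\log\dim V$ tends to infinity with $l$, uniformly in
$\lambda$.
\end{proof}

\section{Appendix}

Theorem \ref{zero} says nothing about the irreducible representations of $SO(3)$,
for which $z=1$. We treat them with an $e$-invariant. After that we give the
symplectic example.

\begin{prop}\label{rank1}
The irreducible representation $V$ of $SO(3)$ of dimension $n=2m-1$ is not
admissible if $m\ge3$ is odd or if $m$ is sufficiently large.
\end{prop}

\begin{proof}
Suppose that it is admissible, and use the notation of Proposition \ref{K}. The
group $G\subset Spin(n)$ is $SO(3)$ for $m\equiv0,1\bmod4$ and $SU(2)$ otherwise.

The Pontryagin class $p_1\in H^4(C;\Q)$ restricts to a polynomial generator of
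$H^*(BG;\Q)$. So $H^*(C';\Q)=\Q[p_1]\oplus\Q\ch\kappa$. Let $e(y)\in\Q$ be the
coefficient of $\ch\kappa$ in $\ch y$. Then $e(\kappa)=1$, and
$e(\psi^ky)=k^me(y)$ for odd $k$. The kernel of $H^*(C;\Q)\to H^*(BG;\Q)$ comes
from $\Sigma M$, so it is annihilated by $p_1$. Hence
\begin{equation}\label{der}
e([x]\cdot u)=e([x])\dim u\qquad(\dim x=0,\ u\in R(G)).
\end{equation}

Let $\bar e:R(G)\to\Q/\Z_{(2)}$ be the induced homomorphism. For odd $m$ the
operation $\psi^{-1}$ shows that $2\bar e=0$ and $e([\Delta])=0$. For even $m$ we
shall see that $\bar e$ is annihilated by a positive integer at most $16m$. By
\eqref{theta} and \eqref{der},
$$
(3^m-1)\,e([\Delta])=2^me([\theta]),
$$
so $e([\Delta])\in2\Z_{(2)}$ when $m$ is large. Now
$2e([\Delta^+])=e([\Delta])+d$. In both cases we therefore have
$\bar e(\Delta_G)=\frac12$. We obtain a contradiction by showing that
$\bar e(\Delta_G)=0$.

Write characters as functions of $q$, so that
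$$
V=\sum_{|j|<m}q^j,\qquad\Delta_G=\prod_{j=1}^{m-1}(q^{j/2}+q^{-j/2}).
$$
Put $\varphi(\mu)=\bar e(q^\mu+q^{-\mu})$. Then $\varphi(0)=0$, and
$\varphi(k\mu)=k^m\varphi(\mu)$ for odd $k$.

\smallskip\noindent\emph{Case $m\equiv3\bmod4$.}
Every weight of $\Delta_G$ is half an odd integer. So
$\bar e(\Delta_G)=2^{m-2}\varphi(\frac12)=0$.

\smallskip\noindent\emph{Case $m\equiv2\bmod4$.}
Here $R(G)=\Z[t]$ with $t=q^{1/2}+q^{-1/2}-2$. We have $V-n=t(t+4)g(t)$, where
$g(0)=\sum_{j=1}^{m-1}j^2$ is odd. By \eqref{der}, $\bar e$ vanishes on the ideal
generated by $t(V-n)$. It also vanishes on the ideal generated by a high power of
$t$, whose elements are trivial on the $2m$-skeleton. So it vanishes on the ideal
$(t^2(t+4))$.

Modulo this ideal, $\psi^3t=t(t+3)^2\equiv9t+2t^2$ and $\psi^3t^2\equiv t^2$.
Thus $(3^m-1)\bar e(t^2)=0$ and $(3^m-9)\bar e(t)=2\bar e(t^2)$. It follows that
$16(m-2)\bar e=0$. As a polynomial in $t$, $\Delta_G$ has the values
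$\pm2^{m-1}$ at $0$ and $-4$, and the derivative $2^{m-2}g(0)$ at $0$. Its
remainder modulo $t^2(t+4)$ is therefore divisible by $2^{m-4}$. So
$\bar e(\Delta_G)=0$ for large $m$.

\smallskip\noindent\emph{Cases $m\equiv0,1\bmod4$.}
Let $k$ and $\mu$ be any integers. The class $\psi^kV-n$ is the restriction of an
element of $R(Spin(2m))$ of dimension $0$. Multiply it by
$u=q^{\mu+k}+q^{-\mu-k}-q^\mu-q^{-\mu}$ and apply \eqref{der}. This gives
\begin{equation}\label{fe}
\varphi(\mu+km)-\varphi(\mu-k(m-1))=n\bigl(\varphi(\mu+k)-\varphi(\mu)\bigr).
\end{equation}
If $m$ is odd, $\varphi(\mu)$ depends only on $\nu_2(\mu)$, and $\mu=0$ gives
$\varphi(k(m-1))=0$.

Let $4\mid m$. The choices $\mu=0$ and $\mu=k(m-1)$ give
$\varphi(kn)=n^2\varphi(k)$. So $(n^m-n^2)\varphi=0$, that is, $4m\bar e=0$.
Again it follows that $\varphi(\mu)$ depends only on $\nu_2(\mu)$. The choices
$\mu=0$ and $\mu=k$ now give
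$$
\varphi(km)=2m\varphi(k)=2m\varphi(2k)=\varphi(2km).
$$
By iteration, $\varphi(km)=\varphi(km^2)=4m^2\varphi(k)=0$.

In both cases $\varphi$ vanishes on the multiples of $P=2^{\nu_2(m(m-1))}\le m$.
The character $\Delta_G$ vanishes at every $P$-th root of unity other than $1$,
so its weights are equidistributed modulo $P$. For each $i<\nu_2(P)$, the number
of its positive weights $\mu$ with $\nu_2(\mu)=i$ is therefore a multiple of
$2^{m-2}/P$. This integer annihilates $\varphi$ if $m\ge5$ is odd or if $m$ is
large. So $\bar e(\Delta_G)=0$.
\end{proof}

The sphere $S^{15}$ has no standard $Sp(2)$-structure \cite[Theorem 2.1(C)]{CC}.

\begin{prop}\label{sp}
The stably trivial non-trivial $15$-plane bundle over $M=S^5\times S^5\times S^5$
reduces to the standard subgroup $Sp(2)$.
\end{prop}

\begin{proof}
Write $TS^5=\xi_0\oplus\R$, where $\xi_0$ is the quaternionic line bundle with
clutching class $\eta\in\pi_4(S^3)$. The bundle $\xi=\xi_0\times\xi_0\times\xi_0$
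over $M$ has a section with a single zero. Its index in $\pi_{14}(S^{11})=\Z/24$
is the join of three copies of $\eta$, which is $\eta^3=12\nu$.

For the bundle $Sp(4)\to S^{15}$ the obstruction to a section of the associated
vector bundle is four times a generator \cite{Ja}. So its pull-back $\zeta$ by a
map of degree $3$ has obstruction $12\nu$. The connected sum $\xi\#\zeta$ over
$M\#S^{15}=M$ therefore has a nowhere zero section, and it reduces to $Sp(2)$.
Since $\xi\oplus\R^3=TM$ is trivial, $(\xi\#\zeta)\oplus\R^3\cong f^*\tau$ with
$\deg f=3$.
\end{proof}

\end{document}
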